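\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\reach}{\operatorname{Reach}}
\newcommand{\ball}{\operatorname{Ball}}

\begin{document}
\title{Weak diameter and clustered choosability of graphs with few crossings per edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crouch and Liu proved that graphs with a forbidden minor can be colored from lists of size
three so that the monochromatic components have bounded weak diameter, and left the
corresponding problem for bounded layered treewidth open. We solve it for graphs drawn on a
fixed surface with a bounded number of crossings on each edge: Lists of size three suffice,
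whatever the surface and the bound on crossings. We also show that lists of size four suffice
to bound the size of the components, which Liu and Wood achieved with identical lists of size
five. Both list sizes are optimal.
\end{abstract}

A graph is \emph{$(g,k)$-planar} if it has a drawing on a surface of Euler genus at most $g$
with at most $k$ crossings on each edge. Every complete graph is $(0,k)$-planar for some $k$,
so the number of colors needed to color these graphs properly grows with $k$. This changes
once we tolerate monochromatic edges and only ask that the monochromatic components be small.

Accordingly, our colorings need not be proper. The \emph{clusters} of a coloring are the vertex
sets of the components of the subgraphs induced by the color classes. There are two usual ways
to measure them. The \emph{clustering} of a coloring is the maximum number of vertices in a
cluster. The \emph{weak diameter} of a set of vertices (or of a subgraph) of a graph $G$ is the
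maximum distance in $G$ between two of its vertices, and the weak diameter of a coloring is the
maximum over its clusters. Given a list $L(v)$ of colors for each vertex $v$, an
\emph{$L$-coloring} gives every vertex a color from its list. The \emph{weak diameter
choosability} of a class $\GG$ of graphs is the least $c$ for which there is a constant
$\gamma$ such that every graph in $\GG$ has an $L$-coloring of weak diameter at most $\gamma$
whenever all lists have size $c$. The \emph{clustered choosability} is defined in the same way
using clustering. The latter is never smaller than the former, and they agree for classes of
bounded maximum degree.

For graphs drawn without crossings on a fixed surface, both parameters are known. Dvo\v{r}\'ak
and Norin proved that the clustered choosability is four~\cite{islands} and that the weak
diameter choosability is three~\cite{weak}. The lower bounds hold already for planar graphs
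with identical lists. For clustering, see the survey of Wood~\cite{survey}. For weak diameter,
the Hex lemma~\cite{gale} says that each 2-coloring of a triangulated grid has a monochromatic
path between two opposite sides. Crouch and Liu extended the weak diameter result as follows.

\begin{theorem}[Crouch and Liu~\cite{crouchliu}]\label{thm-minor}
Every proper minor-closed class has weak diameter choosability at most three.
\end{theorem}

This does not cover drawings with crossings, since every graph has a $(0,1)$-planar
subdivision. The standard tool for such drawings is layered treewidth. A \emph{layering} of $G$
is a function $\lambda:V(G)\to\mathbb{Z}$ with $|\lambda(u)-\lambda(v)|\le 1$ for each edge
$uv$, and the sets $\lambda^{-1}(i)$ are its \emph{layers}. It has \emph{width} at most $w$ if
$G$ has a tree decomposition in which every bag contains at most $w$ vertices of every layer.
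The \emph{layered treewidth} of $G$ is the least width of a layering.

\begin{theorem}[Dujmovi\'c, Eppstein and Wood~\cite{dew}]\label{thm-ltw}
Every $(g,k)$-planar graph has layered treewidth at most $(4g+6)(k+1)$.
\end{theorem}

Bonamy et al.~\cite{asdim} proved that graphs of bounded layered treewidth have 3-colorings of
bounded weak diameter. When the lists are identical, one can stop a color from spreading by
banning it from a whole layer. With lists, a layer may carry any number of colors, and this is
no longer possible. Crouch and Liu~\cite{crouchliu} point out this obstacle and leave the list
version open; they state it as a conjecture even for bounded maximum degree. Our main result
solves their problem for $(g,k)$-planar graphs, with no assumption on the degrees.

\begin{theorem}\label{thm-weak}
For all $g,k\ge 0$, the class of $(g,k)$-planar graphs has weak diameter choosability three.
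\end{theorem}

As for clustering, Wood~\cite{survey} showed that twelve colors suffice for $(g,k)$-planar
graphs. Liu and Wood~\cite{lwlayered} reduced this to five and asked about four. Both results
concern identical lists, and the only bounds for general lists that we are aware of grow with
$k$. We determine this parameter as well.

\begin{theorem}\label{thm-clus}
For all $g,k\ge 0$, the class of $(g,k)$-planar graphs has clustered choosability four.
\end{theorem}

Both theorems rest on a more general one. Let us call a graph \emph{$K_{s,t}$-free} if
$K_{s,t}$ is not its subgraph. The bound of Liu and Wood is the case $s=3$ of their theorem
that $s+2$ colors give bounded clustering in $K_{s,t}$-free graphs of bounded layered
treewidth. With lists, one cannot hope to save a color in this generality.

\begin{observation}\label{obs-tight}
For all integers $s\ge 2$ and $\gamma\ge 1$, some $K_{s,s+6}$-free graph of layered treewidth
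at most $s+1$ has lists of size $s+1$ admitting no coloring with clustering at most $\gamma$.
\end{observation}
\begin{proof}
Let $n=\gamma+1$ and let $A$ be the disjoint union of sets $A_1,\ldots,A_n$ of $s-1$ vertices
each. Give the vertices of $A$ pairwise disjoint lists that avoid the colors $1$ and $2$. For
each coloring $\psi$ of $A$ from these lists, add $\gamma|A|$ copies of the triangulated
$n\times n$ grid, in which the vertices of the $i$-th row are joined to all of $A_i$ and have
the list $\psi(A_i)\cup\{1,2\}$. Grid vertices have degree at most $s+5$ and no $s$ vertices of
$A$ have a common neighbor, so the graph is $K_{s,s+6}$-free. The $i$-th layer consists of
$A_i$ and all $i$-th rows, and a bag consists of $A$ and two consecutive columns of one grid.

Suppose that a coloring has clustering at most $\gamma$ and restricts to $\psi$ on $A$. Some
grid added for $\psi$ is disjoint from all clusters meeting $A$, and so uses only the colors
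$1$ and $2$. By the Hex lemma, it contains a monochromatic path on $n$ vertices, a
contradiction.
\end{proof}

In this example, many small connected subgraphs attach to the same large set of vertices.
Excluding this is enough to save the color. Let us say that a subgraph \emph{touches} a set $Q$
of vertices if it is disjoint from $Q$ and contains a neighbor of each vertex of $Q$. For an
integer $q$ and a function $f:\mathbb{N}\to\mathbb{N}$, a graph is \emph{$(q,f)$-narrow} if for
every $b$, each set of $q$ vertices is touched by at most $f(b)$ pairwise disjoint connected
subgraphs with at most $b$ vertices each. A class is \emph{narrow} if its graphs are all
$(q,f)$-narrow for the same $q$ and $f$.

\begin{theorem}\label{thm-narrow}
For all integers $s\ge 2$ and $t\ge 1$, every narrow class of $K_{s,t}$-free graphs of bounded
layered treewidth has clustered choosability at most $s+1$.
\end{theorem}

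The $(g,k)$-planar graphs form a narrow class (Corollary~\ref{cor-narrow}). So do the graphs
with no $K_h$ minor, as $K_h$ is a minor of $K_{h,h}$. Moreover, forbidding an \emph{apex}
graph (a planar graph plus one vertex) as a minor bounds the layered treewidth~\cite{dmw}.
Hence, Theorem~\ref{thm-narrow} has the following further consequences.

\begin{corollary}
Let $g,k\ge 0$, $s\ge 2$ and $t\ge 1$ be integers, and let $F$ be an apex graph.
\begin{itemize}
\item The $K_{2,t}$-free $(g,k)$-planar graphs have clustered choosability at most three.
\item The $K_{s,t}$-free graphs with no $F$ minor have clustered choosability at most $s+1$.
\end{itemize}
\end{corollary}

For $k=0$, the first claim is due to Dvo\v{r}\'ak~\cite{dvorak}. For identical lists and
$s\ge 3$, the second one is due to Dujmovi\'c, Esperet, Morin and Wood~\cite{demw}.

The argument proceeds from bounded degree towards the general case. In
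Section~\ref{sec-prune}, we show that in graphs of bounded degree and bounded layered
treewidth, one can delete two colors from each list so that \emph{every} coloring from the
remaining lists has bounded clustering. In Section~\ref{sec-parents}, we recall that a
$K_{s,t}$-free graph of bounded layered treewidth splits into a graph of bounded degree and a
graph that can be colored greedily with $s$ colors. Together these handle lists of size $s+2$,
and Section~\ref{sec-narrow} saves one color in narrow classes. Section~\ref{sec-cross}
collects what we need about drawings and gives Theorem~\ref{thm-clus}. It also provides a tree
decomposition with $K_{2,t}$-free bags. We color the bags from lists of size three in
Section~\ref{sec-links}, and join these colorings to prove Theorem~\ref{thm-weak} in
Section~\ref{sec-glue}.

All graphs are finite and, unless stated otherwise, simple. We write $N_G(U)$ for the set of
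vertices outside $U$ with a neighbor in $U$, and $J^r$ for the graph joining the vertices at
distance at most $r$ in $J$. Inside a proof, \emph{bounded} means bounded in terms of the
parameters of the statement, independently of the graph and the lists.

\section{Pruning the lists}\label{sec-prune}

A subgraph meeting at most $m$ layers of a layering of width $w$ has treewidth less than $mw$.
We will often apply this after adding some edges, which is justified by the following routine
fact.

\begin{lemma}\label{lemma-shortcut}
Let $\lambda$ be a layering of a graph $G$ of width at most $w$. Let $\mathcal{P}$ be a set of
paths in $G$ of weak diameter at most $r\ge 1$ such that each vertex lies on at most $c$ of
them, and let $G'$ arise from $G$ by joining the ends of each of these paths. Then
$\lfloor\lambda/r\rfloor$ is a layering of $G'$ of width at most $(3c+1)rw$.
\end{lemma}
\begin{proof}
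The values of $\lambda$ on a path of $\mathcal{P}$ differ by at most $r$, so
$\lfloor\lambda/r\rfloor$ is a layering of $G'$. For each path of $\mathcal{P}$, add one of its
ends to all bags that meet the path. This gives a tree decomposition of $G'$. Fix a bag and a
new layer. The bag had at most $rw$ vertices of this layer originally. Each added one comes
from a path that meets the original bag within a fixed range of $3r$ old layers, and there are
at most $3rwc$ such paths.
\end{proof}

In particular, if $J$ has bounded degree and a layering $\lambda$ of bounded width, and $r$ is
bounded, then $J^r$ has bounded degree and bounded layered treewidth. Moreover, $J^r[Y]$ has
bounded treewidth whenever $Y$ meets a bounded number of layers of $\lambda$.

Let $L$ be a list assignment for a graph $J$. An \emph{$L$-cell} of color $\alpha$ is the
vertex set of a component of the subgraph induced by $\{v:\alpha\in L(v)\}$; cells of different
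colors are regarded as distinct. Each cluster of an $L$-coloring is contained in an $L$-cell.
A \emph{$d$-pruning} of $L$ is a list assignment obtained by deleting at most $d$ colors from
each list. For bounded treewidth, a 1-pruning makes the cells small. The proof blocks the
colors one at a time at increasing distances from a small separator, as in the work of Liu and
Wood~\cite{lwminor}. We will need the bound to be only exponential in the treewidth.

\begin{lemma}\label{lemma-tw}
For all integers $\Delta\ge 2$ and $\ell\ge 1$, there is an integer $C$ with the following
property. If $J$ has maximum degree at most $\Delta$ and treewidth less than $w$, then every
assignment $L$ of lists of size at most $\ell$ has a $1$-pruning whose cells have size at most
$C^w$.
\end{lemma}
\begin{proof}
Each set $Z\subseteq V(J)$ has a superset $Z^*$ of size at most $2w|Z|$ such that every
component of $J-Z^*$ has at most $2w$ neighbors. Indeed, in a rooted tree decomposition, pick
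for each vertex of $Z$ a node whose bag contains it, close this set of nodes under lowest
common ancestors, and take the union of their bags.

Let $m=2w\ell$. We recursively process connected sets $U$ with $|N_J(U)|\le 2w$, starting with
the components of $J$. If $N_J(U)$ is empty, let $Z$ consist of one vertex of $U$. Otherwise,
let $Z$ consist of $N_J(U)$ and the vertices of $U$ at distance at most $m$ from $N_J(U)$.
Enumerate the colors in the lists of $N_J(U)$ as $\alpha_1,\alpha_2,\ldots$; there are at most
$m$ of them. For each $i$, delete $\alpha_i$ from the lists of the vertices of $U$ at distance
exactly $i$ from $N_J(U)$. Call $B=Z^*\cap U$ the \emph{block} of $U$. Each component of
$J[U\setminus B]$ is a component of $J-Z^*$ whose neighbors all lie in $B$. We process these
components next, and their blocks are the \emph{children} of $B$.

The blocks partition $V(J)$, and a list only changes when its vertex is placed in a block.
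Hence, we obtain a 1-pruning. Each block has at most $p=4w^2\Delta^{m+1}$ vertices and at most
$\Delta p$ children, and an edge between different blocks joins a block to its child. A path
that starts in $N_J(U)$, continues in $U$ and ends in $U\setminus B$ visits all distances
$1,\ldots,m$ from $N_J(U)$, and thus it is not contained in a cell. Consequently, each cell
lies in the union of a block and its children. Its size is at most $p+\Delta p^2$, which is at
most $C^w$ for a suitable $C$.
\end{proof}

Next, we need a replacement for banning a color from a layer. We give the cells random
priorities and use them to decide which color each vertex gives up.

\begin{lemma}\label{lemma-band}
For all integers $\Delta\ge 2$ and $\ell,w\ge 1$, there are integers $R\ge 2$ and $S$ with the
following property. Let $J$ have maximum degree at most $\Delta$ and a layering of width at
most $w$ with values in $\{1,\ldots,R\}$. Then every assignment $L$ of lists of size at most
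$\ell$ has a $2$-pruning whose cells have size at most $S$, and in which no cell meets both
layer $1$ and layer $R$.
\end{lemma}
\begin{proof}
Let $C$ be given by Lemma~\ref{lemma-tw}. Choose $R\ge 2$ so that
$$eR^2C^{wR}(\Delta\ell)^R\le R!,$$
and let $S=C^{wR}$. As $J$ has treewidth less than $wR$, there is a 1-pruning $L_1$ of $L$ with
cells of size at most $S$. A \emph{flag} is a pair $(v,\alpha)$ with $\alpha\in L_1(v)$; it
belongs to the $L_1$-cell of color $\alpha$ containing $v$. Give the $L_1$-cells independent
uniformly random priorities in $[0,1]$, and let $\pi(v,\alpha)$ be the priority of the cell of
$(v,\alpha)$.

Consider the sequences $(v_1,\alpha_1),\ldots,(v_R,\alpha_R)$ of flags from $R$ distinct cells
such that $v_1\ldots v_R$ is a walk in $J$. The priorities decrease along such a sequence with
probability $1/R!$. A flag occurs in at most $R(\Delta\ell)^R$ sequences, so each sequence
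shares a cell with at most $R^2S(\Delta\ell)^R$ sequences, itself included. By the Lov\'asz
Local Lemma~\cite{lll}, we can fix pairwise distinct priorities that decrease along none of
these sequences.

Form a directed graph on the flags, with an arc from $(v,\alpha)$ to $(v',\beta)$ whenever
$$vv'\in E(J),\qquad \beta\in L_1(v)\cap L_1(v'),\qquad \pi(v,\beta)<\pi(v,\alpha).$$
Here $\pi(v',\beta)=\pi(v,\beta)$, so the priorities decrease along arcs, and no directed path
has $R$ flags. Call a flag \emph{grounded} if a directed path, possibly of length zero, leads
from it to a flag in layer $1$. All flags in layer $1$ are grounded, and none in layer $R$ is.

Let $F(v)$ be the set of colors $\beta\in L_1(v)$ such that $(v,\beta)$ is not grounded, but
$(v',\beta)$ is a grounded flag for some neighbor $v'$ of $v$. Suppose that
$\alpha,\beta\in F(v)$ and $\pi(v,\beta)<\pi(v,\alpha)$. Then an arc leads from $(v,\alpha)$ to
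a grounded flag $(v',\beta)$, so $(v,\alpha)$ is grounded, a contradiction. Hence,
$|F(v)|\le 1$, and $L_2(v)=L_1(v)\setminus F(v)$ defines a 2-pruning of $L$. The flags of an
$L_2$-cell are either all grounded or all non-grounded, and the lemma follows.
\end{proof}

The advantage of prunings is that those on disjoint sets of vertices can be combined at no
cost, provided that the second one is chosen at a larger scale than the first. This is the
principle behind the finite union theorem for asymptotic dimension (see~\cite{belldran}).

\begin{observation}\label{obs-union}
Let $J$ have maximum degree at most $\Delta\ge 1$, let $Y$ and $Y'$ be disjoint sets of its
vertices, and fix lists on $Y\cup Y'$. Let $J'$ be a graph on $Y'$ in which two vertices are
adjacent whenever they are adjacent in $J$ or have neighbors in a common cell of $J[Y]$.
Suppose that the cells of $J[Y]$ have size at most $S$, and those of $J'$ have size at most
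$S'\ge 1$. Then the cells of $J[Y\cup Y']$ have size at most $S'(\Delta S+1)$.
\end{observation}
\begin{proof}
Let $K$ be a cell of $J[Y\cup Y']$. If $K\subseteq Y$, then $|K|\le S$. Otherwise, $K\cap Y'$
is connected in $J'$, and thus has size at most $S'$. The rest of $K$ consists of at most
$\Delta S'$ cells of $J[Y]$.
\end{proof}

Note that $J'=J^r[Y']$ has all the required edges whenever $r\ge S+1$. We can now handle any
number of layers.

\begin{corollary}\label{cor-prune}
For all integers $\Delta\ge 2$ and $\ell,w\ge 1$, there is an integer $\sigma$ with the
following property. If $J$ has maximum degree at most $\Delta$ and layered treewidth at most
$w$, then every assignment of lists of size at most $\ell$ has a $2$-pruning whose cells have
size at most $\sigma$.
\end{corollary}
\begin{proof}
Let $R$ and $S$ be given by Lemma~\ref{lemma-band}. Let $Y'$ be the union of the layers whose
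index is divisible by $R+1$, and let $Y=V(J)\setminus Y'$. Apply Lemma~\ref{lemma-band} to each
group of $R$ consecutive layers of $Y$. Let $J'$ have just the edges required in
Observation~\ref{obs-union}. No cell of $J[Y]$ has neighbors in two different layers of $Y'$,
so each component of $J'$ lies in one layer. Since $J'\subseteq J^{S+1}$, it has bounded degree
and bounded treewidth. We prune the lists on $Y'$ by Lemma~\ref{lemma-tw} applied to $J'$, and
use Observation~\ref{obs-union}.
\end{proof}

\section{Parents}\label{sec-parents}

We now turn to vertices of large degree. Given a linear order $\prec$ on $V(G)$, let
$\reach_r(v)$ consist of $v$ and all vertices $u\prec v$ joined to $v$ by a path of length at
most $r$ whose internal vertices all come after $v$. The following bound on the strong coloring
numbers is due to van den Heuvel and Wood~\cite{vdhw}. We include the proof, as we need one
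order that works for all $r$.

\begin{lemma}\label{lemma-order}
The vertices of a graph of layered treewidth at most $w$ can be ordered so that
$|\reach_r(v)|\le(2r+1)w$ for every vertex $v$ and every $r$.
\end{lemma}
\begin{proof}
Root the tree decomposition, and let $\tau(v)$ be the node nearest to the root whose bag
contains $v$. Order the vertices by non-decreasing depth of $\tau(v)$. Follow a path from $v$
up to its first vertex $u\prec v$. The nodes $\tau(x)$ and $\tau(y)$ are comparable in the
ancestor order for each edge $xy$. Hence, $\tau$ stays in the subtree rooted at $\tau(v)$ until
we reach $u$. Therefore $u$ lies in a bag of this subtree, and as $u\prec v$, it lies in the
bag of $\tau(v)$. Thus $\reach_r(v)$ is contained in one bag and in $2r+1$ layers.
\end{proof}

Fix such an order and an integer $s\ge 1$. The set $P(x)$ of \emph{parents} of a vertex $x$
consists of the first $s-1$ of the neighbors preceding $x$, or of all of them if there are
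fewer. An edge is \emph{light} if neither end is a parent of the other. The next lemma is a
form of a result of Ossona de Mendez, Oum and Wood~\cite{oow}; a proof of their result using
strong coloring numbers was given by Bria\'nski, Hickingbotham and Wood~\cite{bhw}.

\begin{lemma}\label{lemma-light}
In a $K_{s,t}$-free graph of layered treewidth at most $w$, each vertex is incident with at
most $3w+t(5w)^{s-1}$ light edges.
\end{lemma}
\begin{proof}
A vertex $v$ has at most $3w$ earlier neighbors. If $vx$ is light and $v\prec x$, then $x$ has
$s-1$ parents, all preceding $v$, and these lie in $\reach_2(v)$. There are at most
$(5w)^{s-1}$ possibilities for $P(x)$. For each of them, the $s$ vertices of $P(x)\cup\{v\}$
have fewer than $t$ common neighbors.
\end{proof}

This already suffices for lists of size $s+2$. Apply Corollary~\ref{cor-prune} to the graph of
light edges, so that each vertex keeps $s$ colors. Then color the vertices in order, avoiding
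the colors of the parents. All monochromatic edges are light, and so each cluster lies in a
cell.

\section{Narrow graphs}\label{sec-narrow}

With lists of size $s+1$, a vertex with $s-1$ parents can only afford to lose one color. If it
has many parents of other vertices nearby, we will instead treat the edge to its last parent as
light; narrowness keeps the degrees bounded. Around each remaining vertex there are few
parents, so the relevant vertices occupy few layers and Lemma~\ref{lemma-tw} applies.

Let $G$ be a $(q,f)$-narrow $K_{s,t}$-free graph with a layering of width at most $w$, where
$s\ge 2$. Increasing $q$ preserves narrowness, so we assume that $q\ge 2$. Define the order and
the parents as in Section~\ref{sec-parents}. Let $J$ be the spanning subgraph formed by the
light edges, and let $\Delta$ be the bound on its degrees from Lemma~\ref{lemma-light}. Let $X$
be the set of vertices with exactly $s-1$ parents, and for $x\in X$, let $p(x)$ be the last of
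them. Given an integer $\rho$, let $\ball(x)$ be the set of vertices at distance at most $\rho$
from $x$ in $J$. A vertex $x\in X$ is \emph{$\rho$-crowded} if at least $q-1$ vertices
preceding $p(x)$ are parents of vertices of $\ball(x)$.

\begin{lemma}\label{lemma-crowded}
For each vertex $v$, the number of $\rho$-crowded vertices $x$ with $p(x)=v$ is bounded in
terms of $q$, $f$, $s$, $t$, $w$ and $\rho$.
\end{lemma}
\begin{proof}
Each ball has at most $b=\Delta^{\rho+1}$ vertices. Let $x$ be $\rho$-crowded with $p(x)=v$.

Suppose first that $\ball(x)$ contains a vertex $u\preceq v$, and choose it nearest to $x$ in
$J$. Either $u=v$, or the edge $vx$ followed by a shortest $x$--$u$ path in $J$ has all internal
vertices after $v$. In both cases $u\in\reach_{\rho+1}(v)$ and $x\in\ball(u)$. There are at
most $(2\rho+3)wb$ such vertices $x$.

Otherwise, all vertices of $\ball(x)$ come after $v$. Let $Q(x)$ consist of $v$ and of $q-1$
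vertices showing that $x$ is $\rho$-crowded. Then $Q(x)\subseteq\reach_{\rho+2}(v)$, so the
number of possibilities for $Q(x)$ is bounded. Moreover, $J[\ball(x)]$ is a connected subgraph
of $G$ that touches $Q(x)$. Each ball meets the balls of at most $b^2$ vertices. By narrowness,
at most $b^2f(b)$ vertices $x$ have the same set $Q(x)$.
\end{proof}

\begin{lemma}\label{lemma-uncrowded}
There are integers $\rho$ and $S$, depending only on $q$, $s$, $t$ and $w$, with the following
property. Let $Y$ be the set of vertices of $X$ that are not $\rho$-crowded. Then every
assignment of lists of size $s+1$ to $J[Y]$ has a $1$-pruning whose cells have size at most
$S$.
\end{lemma}
\begin{proof}
We first choose the constants. Let $r_0=S_0=0$, and for $j=1,\ldots,q-1$ proceed as follows.
Let $r_j=2r_{j-1}+S_{j-1}+1$. By Lemmas~\ref{lemma-shortcut} and~\ref{lemma-tw}, there is a
bounded integer $S'_j\ge 1$ such that on any subgraph of $J^{r_j}$ meeting at most $3q$ layers,
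lists of size $s+1$ have a 1-pruning with cells of size at most $S'_j$. Let
$S_j=S'_j(\Delta S_{j-1}+1)$. Finally, let $\rho=4r_{q-1}$ and $S=S_{q-1}$.

For $x\in Y$, let $A_r(x)$ be the union of the sets $P(y)$ over all $y\in Y$ at distance at
most $r$ from $x$ in $J$. This set is non-empty, since $s\ge 2$. We claim that
$|A_r(x)|\le q-1$ when $r\le\rho/2$. Indeed, among the vertices $y$ in the union, choose one
with $p(y)$ last. All other vertices of $A_r(x)$ precede $p(y)$ and are parents of vertices of
$\ball(y)$. As $y$ is not $\rho$-crowded, there are at most $q-2$ of them.

It follows that in the chain
$$A_{r_1}(x)\subseteq A_{2r_1}(x)\subseteq A_{r_2}(x)\subseteq A_{2r_2}(x)\subseteq\cdots
\subseteq A_{2r_{q-1}}(x),$$
we have $A_{r_j}(x)=A_{2r_j}(x)$ for some $j\in\{1,\ldots,q-1\}$. Put $x$ in the set $Y_j$ for
the least such $j$. If $x,y\in Y_j$ are adjacent in $J^{r_j}$, then
$$A_{r_j}(y)\subseteq A_{2r_j}(x)=A_{r_j}(x),$$
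and by symmetry $A_{r_j}(x)=A_{r_j}(y)$. Hence, this set is the same throughout a component of
$J^{r_j}[Y_j]$. Each vertex of the component has a parent in it, so the component meets at most
$3q$ layers. We can therefore 1-prune the lists on $Y_j$ so that the cells of $J^{r_j}[Y_j]$
have size at most $S'_j$. Since $r_j\ge S_{j-1}+1$, Observation~\ref{obs-union} shows by
induction on $j$ that the cells of $J[Y_1\cup\cdots\cup Y_j]$ have size at most $S_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-narrow}]
Let $G$ be as above, with lists of size $s+1$. Take $\rho$, $S$, $Y$ and the 1-pruning on $Y$
from Lemma~\ref{lemma-uncrowded}. Let $J_+$ arise from $J$ by adding the edge $xp(x)$ for each
$\rho$-crowded vertex $x$. Then $J_+$ is a subgraph of $G$, and it has bounded degree by
Lemma~\ref{lemma-crowded}. Each added edge has an end outside $Y$, so $J_+[Y]=J[Y]$.

Let $Y'=V(G)\setminus Y$. The graph $J_+^{S+1}[Y']$ has bounded degree and bounded layered
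treewidth, and we 2-prune its lists by Corollary~\ref{cor-prune}. By
Observation~\ref{obs-union}, all cells of $J_+$ now have bounded size.

A vertex of $Y$ keeps at least $s$ colors and has at most $s-1$ earlier neighbors in
$G-E(J_+)$. A vertex of $Y'$ keeps at least $s-1$ colors and has at most $s-2$ such neighbors,
since it either is $\rho$-crowded or lies outside $X$. Hence, $G-E(J_+)$ can be properly
colored from the pruned lists by the greedy algorithm. Each cluster of this coloring in $G$ is
contained in a cell of $J_+$.
\end{proof}

\section{Crossings}\label{sec-cross}

In our drawings, edges are simple arcs with no vertex in their interior, and no three edges
share an interior point. Any common interior point of two edges counts as a crossing. Although
a $(g,k)$-planar graph can contain any minor, a large $K_{3,n}$ minor cannot be confined to a
ball of small radius. For later use, we allow the branch sets to overlap.

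\begin{lemma}\label{lemma-three}
For all $g$, $k$, $c$ and $r$, there is an integer $n_0$ with the following property. Let $Q$
be a set of three vertices of a $(g,k)$-planar graph $G$, and let $u\in Q$. Let
$F_1,\ldots,F_n$ be connected subgraphs touching $Q$ whose vertices are all within distance $r$
of $u$. If each vertex lies in at most $c$ of them, then $n\le n_0$.
\end{lemma}
\begin{proof}
Let $H$ be the graph of Euler genus at most $g$ obtained by turning each crossing into a
vertex (and suppressing parallel edges). For each $i$, choose an edge from $F_i$ to each vertex
of $Q$. Let $F'_i$ be the subgraph of $H$ induced by $V(F_i)$, the crossings on the edges of
$F_i$, and the crossings on the three chosen edges. Then $F'_i$ is connected and touches $Q$ in
$H$. Each edge of $G$ is used for at most $c$ indices $i$, so each vertex of $H$ lies in at
most $2c$ of these subgraphs.

The union of $F'_1,\ldots,F'_n$ lies within distance $(r+1)(k+1)$ of $u$ in $H$. By
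Theorem~\ref{thm-ltw}, it has a tree decomposition with bags of size at most some bounded $W$.
For each $i$, the nodes whose bags meet $F'_i$ form a subtree. No $2g+3$ of these subtrees are
pairwise disjoint, since otherwise $H$ would have a $K_{3,2g+3}$ minor, contrary to Euler's
formula. For subtrees of a tree, the packing and hitting numbers are equal, and so some $2g+2$
bags together meet every $F'_i$. Hence, $n\le 2c(2g+2)W$.
\end{proof}

The case $c=1$ gives the following.

\begin{corollary}\label{cor-narrow}
For all $g$ and $k$, there are $f$ and $t$ such that every $(g,k)$-planar graph is
$(3,f)$-narrow and $K_{3,t}$-free.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm-clus}]
By Theorem~\ref{thm-ltw} and Corollary~\ref{cor-narrow}, Theorem~\ref{thm-narrow} applies with
$s=3$. As noted in the introduction, planar graphs give the matching lower bound.
\end{proof}

To use Theorem~\ref{thm-narrow} with lists of size three, we have to eliminate pairs of
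vertices with many common neighbors. Such pairs give rise to small cuts. Recall that a
\emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between
$A\setminus B$ and $B\setminus A$; its \emph{order} is $|A\cap B|$.

\begin{lemma}\label{lemma-two}
Let $a=2+(2g+2)(2k+1)$ and $m=(2k+1)(2a+2g+4)$. Let $u$ and $v$ be distinct vertices of a
$(g,k)$-planar graph $G$, and let $M$ be a set of $m$ of their common neighbors. Then $G$ has a
separation $(A,B)$ of order at most $a$ with $|A\cap M|>a$ and $|B\cap M|>a$.
\end{lemma}
\begin{proof}
Each path $uxv$ with $x\in M$ crosses at most $2k$ other such paths, so we can select
$n=2a+2g+4$ of them that pairwise do not cross. The drawing of each selected path contains a
simple arc $\gamma_x$ from $u$ to $v$. These arcs form a loopless multigraph drawn without
crossings, which has at least $n-g$ faces by Euler's formula. Its dual multigraph is connected,
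has $n$ edges and minimum degree at least two, and the sum of $\deg-2$ over its vertices is at
most $2g$.

Let $U$ be a connected set of $a+2$ vertices of the dual. Call an arc \emph{inner},
\emph{border} or \emph{outer} if its dual edge has two, one or no ends in $U$, respectively.
The degrees in $U$ sum to at most $2(a+2)+2g$, and at least $a+1$ arcs are inner. Hence, there
are at most $2g+2$ border arcs, and at least $n-(a+3+2g)=a+1$ outer arcs.

Let $\Gamma$ be the union of $\{u,v\}$ and the border arcs. The rest of the surface is the
disjoint union of two open sets $O_1$ and $O_2$, where $O_1$ consists of the faces in $U$ and
the interiors of the inner arcs. Let $Z$ consist of $u$, $v$, and, for each border arc
$\gamma_x$, the vertex $x$ and one end of each edge crossing $ux$ or $xv$. Then $|Z|\le a$, and
the drawing of $G-Z$ avoids $\Gamma$. Thus $A=Z\cup(V(G)\cap O_1)$ and $B=Z\cup(V(G)\cap O_2)$
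form a separation of order at most $a$.

If $\gamma_x$ is not a border arc, then the drawing of $uxv$ without the points $u$ and $v$ is
connected and avoids $\Gamma$. Therefore $x\in A$ if $\gamma_x$ is inner, and $x\in B$ if it is
outer.
\end{proof}

All these cuts can be dealt with at once using the following result. The \emph{adhesion} of a
tree decomposition is the maximum size of the intersection of the bags of adjacent nodes.

\begin{theorem}[Cygan et al.~\cite{lean}]\label{thm-lean}
For every integer $a$, every graph has a tree decomposition of adhesion at most $a$ such that
each bag $\beta$ and each separation $(A,B)$ of order at most $a$ satisfy $|A\cap\beta|\le a$
or $|B\cap\beta|\le a$.
\end{theorem}

\begin{corollary}\label{cor-decomp}
With $a$ and $m$ as in Lemma~\ref{lemma-two}, every $(g,k)$-planar graph has a tree
decomposition of adhesion at most $a$ in which each bag induces a $K_{2,m}$-free subgraph.
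\end{corollary}

\section{Links}\label{sec-links}

It is not enough to color the bags separately, since two clusters in a bag may become connected
through the rest of the graph. Turning the intersections of adjacent bags into cliques would
account for this, but could create new copies of $K_{2,t}$ with $t$ large. However, with lists
of size three a vertex can avoid the colors of two parents. We therefore only need to account
for connections that use the other edges, and there are few of those at each vertex.

From now on, fix a $(g,k)$-planar graph $G$ and an assignment $L$ of lists of size three. All
weak diameters are measured in $G$. By Corollary~\ref{cor-narrow} and Lemma~\ref{lemma-light}
with $s=3$, we can give each vertex $y$ a set $P(y)$ of at most two parents so that
\begin{equation}\label{eq-parents}
\text{each vertex $x$ has at most $d$ neighbors $y$ with $x\notin P(y)$,}
\end{equation}
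where $d$ depends only on $g$ and $k$.

Root the tree decomposition from Corollary~\ref{cor-decomp}, and let $\tau(x)$ be the node
nearest to the root whose bag contains $x$. For a node $z$, let $V_z=\tau^{-1}(z)$, and let
$I_z$ be the set of vertices $x$ such that $\tau(x)$ lies in the subtree rooted at $z$. The set
$N_G(I_z)$ lies in the bags of both $z$ and the node above it, and is empty if $z$ is the root.
Hence,
\begin{equation}\label{eq-boundary}
|N_G(I_z)|\le a,\text{ and $\tau(x)$ is a proper ancestor of $z$ for each $x\in N_G(I_z)$.}
\end{equation}
A vertex $x\notin I_z$ is \emph{exposed at $z$} if it has a neighbor $y\in I_z$ in $G$ with
$x\notin P(y)$. For $r\ge 1$, an \emph{$r$-link at $z$} is a path in $G$ of length at least two
and weak diameter at most $r$ whose ends are exposed at $z$ and whose internal vertices lie in
$I_z$. Let $G_r$ arise from $G$ by joining the ends of every $r$-link at every node.

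\begin{observation}\label{obs-link}
Let $xy$ be an edge of $G_r$ with $y\in I_z$.
\begin{itemize}
\item[(i)] There is an $x$--$y$ path in $G$ of weak diameter at most $r$ whose vertices other
than $x$ lie in $I_z$.
\item[(ii)] If $x\notin I_z$, then $x\in N_G(I_z)$, and $x$ is a parent of $y$ or is exposed at
$z$.
\end{itemize}
\end{observation}
\begin{proof}
Both claims are immediate if $xy\in E(G)$. Otherwise, $x$ and $y$ are the ends of an $r$-link
at a node $z'$. By (\ref{eq-boundary}), $\tau(y)$ is an ancestor of $z'$, so
$I_{z'}\subseteq I_z$. The link gives (i). If $x\notin I_z$, then the neighbor that exposes $x$
at $z'$ also exposes it at $z$.
\end{proof}

\begin{lemma}\label{lemma-bag}
For each node $z$, the graph $G_r[V_z]$ has an $L$-coloring with clustering bounded in terms of
$g$, $k$ and $r$.
\end{lemma}
\begin{proof}
Call an edge of $G_r[V_z]$ \emph{new} if it is not in $G$, and fix an $r$-link for each new
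edge. By (\ref{eq-boundary}), it is a link at a proper descendant of $z$, and thus also a link
at a child of $z$. The sets $I_{z'}$ for the children $z'$ of $z$ are pairwise disjoint and
avoid $V_z$. Each child accounts for at most $a^2$ new edges. By (\ref{eq-parents}), each
vertex of $V_z$ is exposed at no more than $d$ children, and so is incident with at most $ad$
new edges. Hence, each vertex of $G$ lies on at most $c=a^2+ad$ of the fixed links.

By Lemma~\ref{lemma-shortcut}, $G_r[V_z]$ has bounded layered treewidth. It is
$K_{2,m+2c}$-free, since $G[V_z]$ is $K_{2,m}$-free and the new edges form a graph of maximum
degree at most $c$.

To verify narrowness, let $Q$ be a set of three vertices of $V_z$. Consider pairwise disjoint
connected subgraphs $F_1,\ldots,F_n$ of $G_r[V_z]$ touching $Q$, each with at most $b$
vertices. Add to $F_i$ one edge to each vertex of $Q$, replace the new edges by their links,
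and delete $Q$. The result is a connected subgraph of $G$ that touches $Q$ and lies within
distance $(b+1)r$ of each vertex of $Q$. Each link is used for at most one index $i$, so each
vertex lies in at most $c$ of the resulting subgraphs. By Lemma~\ref{lemma-three}, $n$ is
bounded in terms of $g$, $k$, $r$ and $b$. Therefore, Theorem~\ref{thm-narrow} applies with
$s=2$.
\end{proof}

\section{Gluing the bags}\label{sec-glue}

We join the colorings by induction on the adhesion, following the scheme of Bonamy et
al.~\cite{asdim} that was adapted to lists by Crouch and Liu~\cite{crouchliu}. We cannot quote
their results, since we must make sure that only the ends of links are ever joined. We will use
the following simple bound.

\begin{observation}\label{obs-cover}
Let $K$ be a connected set of vertices of $G_r$. If there is a set of at most $j$ vertices such
that every vertex of $K$ is within distance $\rho$ of it in $G$, then $K$ has weak diameter at
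most $j(2\rho+r)$.
\end{observation}
\begin{proof}
Assign to each vertex of $K$ a nearest vertex of the set as its center. Vertices adjacent in
$G_r$ have centers at distance at most $2\rho+r$ in $G$. Hence, any two centers in use are at
distance at most $(j-1)(2\rho+r)$.
\end{proof}

A subgraph $H$ of $G_r$ is \emph{$j$-thin} if $|N_H(I_z\cap V(H))|\le j$ for every node $z$.

\begin{lemma}\label{lemma-glue}
For all $j\ge 0$ and $r\ge 1$, there is an integer $D(j,r)$, depending otherwise only on $g$
and $k$, such that every $j$-thin subgraph $H$ of $G_r$ has an $L$-coloring whose clusters have
weak diameter at most $D(j,r)$ in $G$.
\end{lemma}
\begin{proof}
We use induction on $j$, for all $r$ simultaneously. If $j=0$, then each component of $H$ is a
subgraph of some $G_r[V_z]$. The claim follows from Lemma~\ref{lemma-bag}, since the ends of an
edge of $G_r$ are at distance at most $r$ in $G$.

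Suppose that $j\ge 1$. For each node $z$, let $S_z=N_H(I_z\cap V(H))$, and let the \emph{zone}
$Z_z$ consist of the vertices of $I_z\cap V(H)$ at distance at most $j+1$ from $S_z$ in $H$.
Every edge of $H$ with exactly one end in $I_z$ joins $S_z$ to $Z_z$. Moreover,
$S_z\subseteq N_G(I_z)$ by Observation~\ref{obs-link}(ii). Going down from the root, declare a
node $z$ \emph{active} if $S_z$ is disjoint from $S_{z'}\cup Z_{z'}$ for every active proper
ancestor $z'$ of $z$. Any active nodes $z$ and $z'$ have the following properties.
\begin{itemize}
\item[(a)] $S_z\cap Z_{z'}=\emptyset$.
\item[(b)] If $z'$ is not in the subtree rooted at $z$, then $I_z\cap Z_{z'}=\emptyset$.
\end{itemize}
Indeed, by (\ref{eq-boundary}), $S_z$ can only meet $I_{z'}$ when $z'$ is a proper ancestor of
$z$, and then (a) holds by the definition of active nodes. Claim (b) is clear for incomparable
nodes. If $z'$ is a proper ancestor of $z$, then a shortest path in $H$ from a vertex of
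$I_z\cap Z_{z'}$ to $S_{z'}$ would stay in $Z_{z'}\cup S_{z'}$ and pass through $S_z$, which is
impossible since $z$ is active. By (a) and (b), the zones of distinct active nodes are disjoint
and no edge of $H$ joins them.

Let us now remove these zones. Let $H'$ arise from $H$ by doing the following for each active
node $z$: Delete $Z_z$, and join any two vertices $x,y\in S_z$ that are exposed at $z$ and have
neighbors in the same component of $H[Z_z]$. By (a), the vertices $x$ and $y$ are not deleted.
Consider an $x$--$y$ path through this component, and replace each of its edges by the path
from Observation~\ref{obs-link}(i). We obtain a connected subgraph of $G[I_z\cup\{x,y\}]$ that
does not use the edge $xy$ and lies within distance $(j+2)r$ of $S_z$. By
Observation~\ref{obs-cover}, it contains an $r'$-link from $x$ to $y$, where
$$r'=j\bigl(2(j+2)r+1\bigr).$$
Thus $H'$ is a subgraph of $G_{r'}$.

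We claim that $H'$ is $(j-1)$-thin. Let $z$ be any node, and let $xy$ be an edge of $H'$ with
$y\in I_z$ and $x\notin I_z$. If $xy\in E(H)$, then $x\in S_z$ and $y\in Z_z$. If $xy$ was
added for an active node $z'$, then $z'$ is a proper descendant of $z$ by (\ref{eq-boundary}),
and $x\in S_{z'}\cap S_z$. When $z$ is active, neither case is possible, so
\begin{itemize}
\item[(c)] for active $z$, no edge of $H'$ has exactly one end in $I_z$.
\end{itemize}
When $z$ is not active, we have shown that $N_{H'}(I_z\cap V(H'))\subseteq S_z$. Furthermore,
some $x\in S_z$ lies in $Z_{z'}\cup S_{z'}$ for an active proper ancestor $z'$ of $z$. If
$x\in Z_{z'}$, then $x$ was deleted. If $x\in S_{z'}$, then by (c), $x$ has no neighbor in
$I_{z'}\supseteq I_z$ in $H'$. The inclusion is therefore proper, as claimed.

By induction, $H'$ has an $L$-coloring $\varphi$ whose clusters have weak diameter at most
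$D'=D(j-1,r')$. We extend it to the zone of each active node $z$ as follows. Let
$S_z=\{x_1,\ldots,x_h\}$, where $h\le j$, and measure distances from $S_z$ in $H$.
\begin{itemize}
\item A vertex $y\in Z_z$ at distance one avoids the colors of the at most two vertices of
$P(y)\cap S_z$.
\item For $i\in\{1,\ldots,h\}$, a vertex of $Z_z$ at distance $i+1$ avoids the color
$\varphi(x_i)$.
\end{itemize}
Subject to this, the colors are chosen from the lists arbitrarily.

Let $K$ be a cluster of the resulting coloring of $H$. A \emph{cap} is a component of
$H[K\cap Z_z]$, for an active node $z$, that has a neighbor $x_i\in K\cap S_z$. By the second
rule, all vertices of this cap are at distance at most $i\le j$ from $S_z$. Hence, their
neighbors lie in $Z_z\cup S_z$, and the neighbors of the cap in $K$ all lie in $S_z$. By the
first rule and Observation~\ref{obs-link}(ii), these neighbors are exposed at $z$. Therefore,
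they are pairwise adjacent in $H'$. Moreover, by Observation~\ref{obs-cover}, the cap together
with $x_i$ has weak diameter at most $j(2j+3)r\le r'$.

Let $K_0$ be obtained from $K$ by deleting all caps. By the previous paragraph, $K_0$ is
non-empty, it is connected in $H\cup H'$, and every vertex of $K$ is within distance $r'$ of
$K_0$ in $G$. For active $z$, no edge of $(H\cup H')[K_0]$ has exactly one end in $I_z$: For
the edges of $H'$ this is (c), and such an edge of $H$ would have an end in a cap. By (b), it
follows that $K_0$ meets the zone of at most one active node.

If $K_0$ meets no such zone, then it is contained in a cluster of $H'$, and so lies within
distance $D'$ of a single vertex. If $K_0$ meets $Z_z$, then each component of
$H'[K_0\setminus Z_z]$ is contained in a cluster of $H'$ and has a neighbor in $Z_z$ in $H$. In
this case $K_0$ lies within distance $D'+(j+2)r$ of $S_z$ in $G$. In both cases, $K$ lies
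within distance
$$\rho=D'+(j+2)r+r'$$
of a set of at most $j$ vertices. By Observation~\ref{obs-cover}, we can take
$D(j,r)=j(2\rho+r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weak}]
By (\ref{eq-boundary}), $G$ is an $a$-thin subgraph of $G_1$. Lemma~\ref{lemma-glue} gives an
$L$-coloring of $G$ of weak diameter at most $D(a,1)$, which depends only on $g$ and $k$. Lists
of size two do not suffice, by the Hex lemma.
\end{proof}

\end{document}
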